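\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mob}{M\"{o}bius strip}
\numberwithin{equation}{section}

\begin{document}

\title[Two Dehn twists on a nonorientable surface]
{Free groups generated by two Dehn twists on a nonorientable surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stukow proved that the Dehn twists about two generic two-sided circles in a nonorientable surface generate a free group of rank 2 whenever the geometric intersection number of the circles is at least 2. We give a short proof, based on the slopes of geodesics in the square complex dual to the two circles.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact connected nonorientable surface, possibly with boundary and with finitely many punctures, and let $\mathcal M(N)$ be its mapping class group. A two-sided circle $a$ in $N$ determines, up to inversion, a \emph{Dehn twist} $t_a\in\mathcal M(N)$. On an orientable surface, two twists satisfy no relation as soon as the geometric intersection number $I(a,b)$ of their circles is at least 2 (Ishida \cite{Ishida}; see also \cite{HT,Thurston}). The nonorientable counterpart is the following.

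\begin{tw}[Stukow, Theorem 13.2 of \cite{Stukow}]\label{main}
If $a$ and $b$ are generic two-sided circles in $N$ with $I(a,b)\geq2$, then $t_a$ and $t_b$ generate a free subgroup of $\mathcal M(N)$ of rank 2.
\end{tw}

Ishida's proof rests on an inequality between intersection numbers which fails on nonorientable surfaces (Section 3 of \cite{Stukow}). The proof in \cite{Stukow}, the only one we know of, brings a twisted circle into minimal position by five kinds of reductions. It needs further arguments for three families of special configurations, for $I(a,b)=3$ and for $I(a,b)=2$.

Our aim is to prove Theorem \ref{main} without computing the intersection numbers of a twisted circle. We tile a neighborhood of $a\cup b$ by squares, with $a$ horizontal and $b$ vertical, and represent curves by geodesics. We show that if a geodesic has slope greater than 1 \emph{somewhere}, then the geodesic of its image under $t_a^k$, $k\ne0$, has slope less than 1 \emph{somewhere}. This treats all configurations at once, except for a single one with $I(a,b)=2$, which is settled by looking at reduced paths in the graph $a\cup b$.

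The tiling comes from Thurston's construction \cite{Thurston}, in which the surface is orientable and the twists act affinely. The square complex is an instance of Sageev's dual cube complex \cite{Sageev}; Clay and Pettet \cite{CP} used the closely related Guirardel core to study large powers of Dehn twists of free groups. Two ideas go back to Stukow. The one-sided seams of Section \ref{sec:seams} are his families of joinable segments \cite{StukowTwist}, and Lemma \ref{seams}(1) is a geometric form of his restrictions on them. He also treats the exceptional configuration separately, starting from Lemma \ref{nodisk} (Proposition 12.1 of \cite{Stukow}). We prove both lemmas directly and use no result of \cite{Ishida,StukowTwist,Stukow}.

Section \ref{sec:pre} introduces the square complex, and Section \ref{sec:seams} bounds the lengths of one-sided seams. The main step is Proposition \ref{slope} in Section \ref{sec:general}. The exceptional configuration is the subject of Section \ref{sec:two}, and Theorem \ref{main} is deduced in Section \ref{sec:free}.

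\section{Preliminaries}\label{sec:pre}
We regard the punctures as removed from $N$. A \emph{circle} is a simple closed curve in the interior of $N$. It is \emph{generic} if it is not the boundary of a disk with at most one puncture or of an unpunctured \Mob. Throughout, $a$ and $b$ are generic two-sided circles meeting transversely in $n=I(a,b)\geq 2$ points; in particular, they form no bigon. Let $U$ be the interior of a regular neighborhood $N_{a\cup b}$ of $a\cup b$. The components of $N\setminus U$ are called \emph{faces}.

We use the following standard facts about complexes of Euclidean unit squares.

\begin{prop}\label{cat}
Let $X$ be a simply connected square complex in which no link of a vertex contains a cycle with fewer than four edges.
\begin{enumerate}
\item $X$ is a complete CAT(0) space. Hence any two points are joined by a unique geodesic, and every local geodesic is a geodesic {\rm(}Chapter II.5 and Proposition II.1.4 of \cite{BH}{\rm)}.
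\item A cellular isometry of $X$ without fixed points has an \emph{axis}, that is, a geodesic line on which it acts as a nontrivial translation {\rm(}\cite{Bridson} and Theorem II.6.8 of \cite{BH}{\rm)}.\qed
\end{enumerate}
\end{prop}

\emph{The square complex.}
Cut $U$ across the middle of each edge of the graph $a\cup b$. We identify each of the $n$ pieces with a unit square without its corners, so that $a$ is the horizontal midline, $b$ is the vertical midline, and the sides are glued by isometries. Let $\widetilde U$ be the preimage of $U$ in the universal cover $\widetilde N$. Collapsing each component of $\widetilde N\setminus\widetilde U$ to a point gives a square complex $X$, whose vertices are these points. The group $G=\pi_1(N)$ acts on $X$ by cellular isometries.

Every edge loop in $X$ is the image of a loop in $\widetilde N$, so $X$ is simply connected. The components of the links correspond to the components of $\partial\widetilde U$. Thus a cycle in a link comes from a component of $\partial N_{a\cup b}$ which is null-homotopic and therefore bounds a disk (Theorem 1.7 of \cite{Epstein}). This disk cannot contain $a$, so it is a face. Hence
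\begin{equation}\label{cycle}
\text{every cycle in a link comes from a face which is a disk.}
\end{equation}
The sides of such a face alternate between $a$ and $b$, and there are no bigons, so the cycle has at least four edges. Therefore Proposition \ref{cat} applies to $X$.

\emph{Strips.}
Since $a$ is two-sided, the $n$ squares, glued along their vertical sides, form an annulus
\[A=(\RR/n\ZZ)\times[0,1]\]
with core $a$. We recover $U$ from $A$ by deleting the vertices and gluing the $2n$ edges of $\partial A$ in pairs. The squares along a lift of $a$ form a \emph{horizontal strip} in $X$. Two distinct horizontal edges at a vertex make an angle of at least $\pi$. By Proposition \ref{cat}(1), it follows that each horizontal strip is a convex subset isometric to $\RR\times[0,1]$, and that each component of the union of all horizontal edges is a tree, which we call a \emph{horizontal tree}. By convexity, a geodesic line which meets the interior of a horizontal strip either stays in it and is horizontal, or crosses it in a straight segment and meets it nowhere else.

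Let $T_a$ be the graph whose vertices are the horizontal trees and whose edges are the horizontal strips (equivalently, the lifts of $a$). It is a tree because $X$ is simply connected. Vertical strips and the tree $T_b$ are defined in the same way. Recall that an automorphism of a tree is \emph{hyperbolic} if it has an axis; this axis is then unique, and no vertex or edge is invariant.

\begin{lem}\label{axis}
Let $g\in G$.
\begin{enumerate}
\item Suppose that $g$ acts as a nontrivial translation on a polygonal line $c\subset X$ which meets each lift of $a$ in a connected or empty set and crosses at least one of them. Then $g$ is hyperbolic on $T_a$, and the lifts crossed by $c$ are, in order, the edges of its axis in $T_a$.
\item If $g$ is hyperbolic on $T_a$, then $g$ has an axis in $X$, and {\rm(1)} applies to this axis.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the lifts crossed by $c$ form a path in $T_a$ without repeated edges, and $g$ shifts this path. In (2), $g$ preserves no horizontal tree and no horizontal strip. Hence it fixes no point of $X$, and so has an axis. For the same reason this axis does not lie in a single horizontal tree or in the interior of a single horizontal strip, so it crosses a lift of $a$.
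\end{proof}

\emph{The action of a twist.}
For a suitable direction of the coordinate $x$, the map $t_a^k$ is given in $A$ by
\begin{equation}\label{twist}
(x,y)\longmapsto(x+kn\varphi(y),y),
\end{equation}
where $\varphi=0$ near $0$ and $\varphi=1$ near $1$, and it is the identity elsewhere. A lift of $t_a^k$ to $\widetilde N$ induces a homeomorphism $f$ of $X$ which permutes the horizontal strips and maps horizontal trees isometrically onto horizontal trees. The mapping class $t_a^k$ sends the conjugacy class of $g\in G$ to that of $fgf^{-1}$.

\section{One-sided seams}\label{sec:seams}
If two distinct horizontal strips $S,S'$ share an edge, we call $S\cap S'$ a \emph{seam}. By convexity it is an interval, possibly unbounded, made of whole edges. Each horizontal strip covers $A$ and inherits an orientation from $A$. The seam is \emph{two-sided} if the orientations of $S$ and $S'$ are coherent across it, and \emph{one-sided} otherwise. If $N_{a\cup b}$ is orientable, then all seams are two-sided.

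Viewed from $S$, a seam projects onto a set $K\times\{e\}\subset\partial A$, where $e\in\{0,1\}$ and $K$ is an arc or the whole of $\RR/n\ZZ$. If the seam is one-sided, then for some integer $s$ the gluing of $\partial A$ is given on this set by one of the formulas
\begin{align}
(x,e)&\sim(x+s,e)&&\text{for all }x\in K,\tag{T}\\
(x,e)&\sim(s-x,1-e)&&\text{for all }x\in K.\tag{R}
\end{align}

\begin{lem}\label{seams}
Assume that $n\geq3$.
\begin{enumerate}
\item Every one-sided seam has length at most $n/2$.
\item No square has both horizontal sides in one-sided seams of length $n/2$.
\end{enumerate}
\end{lem}
\begin{proof}
The circle $b$ consists of all $n$ vertical midlines of $A$. Hence
\begin{equation}\label{connected}
\text{one or two vertical midlines cannot close up into a circle.}
\end{equation}
Consider a one-sided seam of length at least $n/2$.

Suppose that it has type (T). No edge is glued to itself, so $s\neq0$ in $\RR/n\ZZ$. If $K$ and $K+s$ share an edge, then $2s=0$, because the gluing is an involution. If they do not, they are complementary half-circles. In both cases $s=n/2$, and the whole circle $y=e$ is glued to itself by the antipodal map. The half of $A$ between $a$ and this circle thus becomes a \Mob\ bounded by $a$, with one point missing for each antipodal pair of vertices. If the seam were longer than $n/2$, then each such pair would be represented by an interior vertex of the seam. The four squares of $S\cup S'$ at an interior vertex give a cycle in its link, so by \eqref{cycle} all the holes would be filled by disks in $N$. This is impossible, since $a$ is generic.

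Suppose that the seam has type (R). If $x$ were the midpoint of an edge common to $K$ and $s-K$, then the midlines over $x$ and $s-x$ would contradict \eqref{connected}. Hence $K$ and $s-K$ are complementary half-circles, and $x\mapsto s-x$ is the reflection fixing the endpoints of $K$. This proves (1).

Now suppose that the top and bottom of a square of $S$ lie in one-sided seams of length $n/2$, which project from $S$ onto $K\times\{1\}$ and $K'\times\{0\}$. Let $x\in K\cap K'$ be the coordinate of the center of the square. If one seam has type (T), then each boundary circle of $A$ is glued to itself, so the other seam has type (T) as well. The midlines over $x$ and $x+n/2$ then contradict \eqref{connected}. Otherwise both seams have type (R), with reflections $\rho$ and $\rho'$. We have $\rho=\rho'$: this is clear if $K'=K$, and if $K'\ne K$, then $K'\times\{0\}$ and $\rho(K)\times\{0\}$ share an edge, whose gluing is described by both reflections. Now the midlines over $x$ and $\rho(x)$ contradict \eqref{connected}.
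\end{proof}

\section{The case of $I(a,b)\geq3$ or orientable $N_{a\cup b}$}\label{sec:general}
The \emph{slope} of a segment in a square is $|dy/dx|\in[0,\infty]$. Let $Y_a$ [respectively $Y_b$] be the set of conjugacy classes of those $g\in G$ which have an axis in $X$ passing through the interior of some square with slope less than 1 [respectively greater than 1]. We do not require these sets to be disjoint.

\begin{prop}\label{slope}
Assume that $n\geq3$ or that $N_{a\cup b}$ is orientable. Then for every integer $k\neq0$,
\[t_a^k(Y_b)\subseteq Y_a\quad\text{and}\quad t_b^k(Y_a)\subseteq Y_b.\]
\end{prop}
\begin{proof}
By symmetry it is enough to prove the first inclusion. If $n\geq3$, then $\lfloor n/2\rfloor\leq n-2$, and if $N_{a\cup b}$ is orientable, then there are no one-sided seams. So by Lemma \ref{seams}(1), in both cases
\begin{equation}\label{short}
\text{every one-sided seam has length at most $n-2$.}
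\end{equation}

Let $c$ be an axis of $g\in G$ which passes through the interior of a square with slope greater than 1, and let $f$ be as in Section \ref{sec:pre}. By Lemma \ref{axis}, the horizontal strips $S_i$, $i\in\ZZ$, crossed successively by $c$ form the axis of $g$ in $T_a$, and $fgf^{-1}$ has an axis $c'$ in $X$ which crosses successively the strips $f(S_i)$. We will show that $c'$ crosses one of them with slope less than 1.

\emph{Coordinates.}
The strips $S_i$ and $S_{i+1}$ each have a boundary line in a common horizontal tree. Between the two strips, $c$ follows an arc of this tree which meets each of the two lines in only one point. If the lines intersect, this arc is therefore a single point of $S_i\cap S_{i+1}$. If they are disjoint, it is the unique shortest arc between them. The same description applies to $c'$ and the strips $f(S_i)$, hence to $f^{-1}(c')$ and the strips $S_i$.

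Choose horizontal unit-speed coordinates on the strips $S_i$, integral at the vertices, so that those of $S_i$ and $S_{i+1}$ agree on $S_i\cap S_{i+1}$ in the first case, and at the two ends of the shortest arc in the second. Let $J_i\subset\RR$ be the set of these common values. It is either a single integer or a seam, which we identify with its interval of coordinates.

Let $p_i\in J_i$ and $q_i\in J_i$ be the coordinates at which $c$ and $f^{-1}(c')$, respectively, leave $S_i$ and enter $S_{i+1}$. By \eqref{twist}, the horizontal displacements of $c$ across $S_i$ and of $c'$ across $f(S_i)$ are
\[u_i=p_i-p_{i-1}\quad\text{and}\quad v_i=q_i-q_{i-1}+m_i,\qquad\text{where }m_i=\pm kn.\]
Here the positive horizontal direction of $f(S_i)$ is transported from $S_i$ by $f$. The sign in $m_i$ records whether the positive horizontal direction and the direction in which $c$ crosses $S_i$ give the orientation inherited from $A$. Thus $m_{i+1}=m_i$ if $J_i$ is a two-sided seam, and $m_{i+1}=-m_i$ if $J_i$ is a one-sided seam.

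Put $z_i=q_i-p_i$, so that
\begin{equation}\label{difference}
z_i-z_{i-1}=v_i-u_i-m_i.
\end{equation}
Both $c$ and $f^{-1}(c')$ are $g$-invariant, so the sequence $|z_i|$ is periodic, hence bounded. The setting has two \emph{symmetries}: we may negate all the coordinates, and we may traverse $c$ and $c'$ backwards. Each of them changes the signs of the three numbers $u,v,m$ attached to a strip.

\emph{Convexity at two-sided seams.}
We claim that
\begin{equation}\label{convex}
z_{i+1}-z_i\geq z_i-z_{i-1}\quad\text{if $J_i$ is a two-sided seam and $z_i>0$.}
\end{equation}
Indeed, $p_i<q_i$, so $p_i$ can be increased within $J_i$. As $c$ is a geodesic, this cannot decrease the length $\sqrt{1+u_i^2}+\sqrt{1+u_{i+1}^2}$, and therefore $u_{i+1}\leq u_i$. Likewise $q_i$ can be decreased and $c'$ is a geodesic, so $v_{i+1}\geq v_i$. Since $m_{i+1}=m_i$, the claim follows from \eqref{difference}.

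From now on suppose, for a contradiction, that $|v_i|\leq1$ for all $i$.

\emph{If $|u_i|<1$, then $J_{i-1}$ and $J_i$ are one-sided seams.}
By \eqref{difference}, after negating the coordinates if necessary, we have
\[d:=z_i-z_{i-1}>n-2\geq0.\]
Hence $z_i>0$ or $z_{i-1}<0$. Suppose that $z_i>0$, so that $J_i$ is a seam. If it were two-sided, \eqref{convex} would give $z_{i+1}\geq z_i+d>n-2$, and by \eqref{short} $J_{i+1}$ would also be a two-sided seam. Repeating this, we would get $z_{j+1}\geq z_j+d$ for all $j\geq i$, which is impossible for a bounded sequence. So $J_i$ is one-sided, $z_i\leq n-2$, and consequently $z_{i-1}<0$. Applying both symmetries, we see likewise that $z_{i-1}<0$ forces $J_{i-1}$ to be a one-sided seam and $z_i$ to be positive. Thus both inequalities hold, and both seams are one-sided.

\emph{The contradiction.}
By the choice of $c$, there is an $i$ such that $|u_i|<1$ and $c\cap S_i$ is not a vertical edge. Then $p_{i-1}$ and $p_i$ are not both integers. Shift the indices so that one of the two which is not an integer becomes $p_0$. At this point $c$ crosses the interior of an edge, so it goes straight, and $u_0=u_1\in(-1,1)$. By the previous step $J_{-1},J_0,J_1$ are one-sided seams. In particular $n\geq3$ and $m_0=-m_1$, so $u_0m_0\geq0$ or $u_1m_1\geq0$. Using the symmetries we may assume that $m_1>0$ and $u_1\geq0$.

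Write $J_0=[\alpha_0,\beta_0]$ and $J_1=[\alpha_1,\beta_1]$. The endpoints are integers and $\alpha_0<p_0\leq p_1\leq\beta_1$, so
\[\beta_1-\alpha_0\geq1.\]
On the other hand,
\[\beta_0-\alpha_1\geq q_0-q_1=m_1-v_1\geq n-1.\]
Adding these inequalities shows that the lengths of $J_0$ and $J_1$ sum to at least $n$. By Lemma \ref{seams}(1), both lengths equal $n/2$ and $\beta_1=\alpha_0+1$. The square of $S_1$ over $[\alpha_0,\alpha_0+1]$ now contradicts Lemma \ref{seams}(2).

Hence $|v_i|>1$ for some $i$, and the class of $fgf^{-1}$ belongs to $Y_a$.
\end{proof}

\section{The remaining case: $I(a,b)=2$ and $N_{a\cup b}$ nonorientable}\label{sec:two}
In this section $n=2$ and $N_{a\cup b}$ is nonorientable.

\begin{lem}\label{nodisk}
No face is a disk.
\end{lem}
\begin{proof}
The four edges of $\partial A$ are glued in two pairs, and $b$ passes once through each pair. At least one gluing is incompatible with the orientation of $A$, and since $b$ is two-sided, both are. As $b$ is connected, the top of a square is not glued to its own bottom. This leaves two possibilities: $(x,e)\sim(x+1,e)$ for $e=0,1$, or $(x,1)\sim(-x,0)$. In the first case $a$, and in the second case $b$, cuts $N_{a\cup b}$ into two \Mob s with one hole each. Since $a$ and $b$ are generic, neither hole is filled by a disk.
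\end{proof}

Let $Y_a'$ [respectively $Y_b'$] be the set of conjugacy classes in $G$ represented by a cyclically reduced closed edge path in the graph $a\cup b$ which contains two consecutive edges of $a$ [respectively of $b$].

\begin{prop}\label{two}
The classes in $Y_a'$ are hyperbolic on $T_b$, and for every integer $k\neq0$,
\[t_a^k(Y_b')\subseteq Y_a'\quad\text{and}\quad t_b^k(Y_a')\subseteq Y_b'.\]
\end{prop}
\begin{proof}
By Lemma \ref{nodisk} and van Kampen's theorem, $\pi_1(a\cup b)$ injects into $G$, so the preimage of $a\cup b$ in $X$ is a forest. A cyclically reduced path lifts to a line in this forest, and this line meets each lift of $b$ in a connected or empty set. It crosses a lift of $b$ between any two consecutive edges of $a$. The first assertion thus follows from Lemma \ref{axis}(1), with $b$ in place of $a$.

Write a path as in the definition of $Y_b'$ cyclically as $e_1r_1\cdots e_lr_l$, where each $e_j$ is an edge of $b$ and each $r_j$ is a reduced, possibly constant, path in $a$. If $e_j$ arrives and $e_{j+1}$ departs on the same side of $a$, then $t_a^k$ leaves $r_j$ unchanged. Otherwise it adds $\pm k$ full turns around $a$ to $r_j$, and we reduce the result within $a$. The new closed path is cyclically reduced, because $e_{j+1}=e_j^{-1}$ is possible only in the first case. By assumption some $r_j$ is constant. There the path crosses $a$, so $r_j$ is replaced by $2|k|\geq2$ consecutive edges of $a$. This proves the first inclusion, and the second is symmetric.
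\end{proof}

\section{Freeness of the group generated by the twists}\label{sec:free}
We finish with the usual ping-pong argument, in the form which does not need disjoint sets.

\begin{proof}[Proof of Theorem \ref{main}]
The group $\mathcal M(N)$ acts on the conjugacy classes of $G$. Let $(Z_a,Z_b)=(Y_a',Y_b')$ if $n=2$ and $N_{a\cup b}$ is nonorientable, and let $(Z_a,Z_b)=(Y_a,Y_b)$ otherwise. Orient $b$ and let $[b]$ be its conjugacy class.

A lift of $b$ is a vertical axis through the interiors of squares, and $b$ is a cyclically reduced path with $n\geq2$ edges, so $[b]\in Z_b$ in both cases. Every class in $Z_a$ is hyperbolic on $T_b$: for $Y_a$ this follows from Lemma \ref{axis}(1) with $b$ in place of $a$, and for $Y_a'$ it is part of Proposition \ref{two}. An element of $[b]$ preserves an edge of $T_b$, so $[b]\notin Z_a$.

Every nontrivial reduced word in $t_a$ and $t_b$ is conjugate, by a large power of $t_a$, to a word
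\[w=t_a^{k_0}t_b^{l_1}t_a^{k_1}\cdots t_b^{l_r}t_a^{k_r},\qquad r\geq0,\]
with all exponents nonzero. Propositions \ref{slope} and \ref{two} give $w([b])\in Z_a$. Hence $w([b])\neq[b]$, and so $w\neq1$ in $\mathcal M(N)$.
\end{proof}

\end{document}
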